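\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\LD}{\mathbb D}
\newcommand{\h}[1]{\tfrac{#1}{2}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{From the Stanley lattice to the Tamari lattice:\\ an exactly solvable model with arbitrary exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pair of non-crossing Dyck paths fails to be a Tamari interval when it contains certain local \emph{obstructions}. The Stanley lattice allows all of them, the Tamari lattice allows none, and the ascent lattice forbids only the smallest one. We count pairs of paths with arbitrary weights on their obstructions. The generating function is an explicit integral of elliptic gamma functions. Under a mild condition on the weights, the number of pairs of size $n$ is equivalent to $C\mu^n n^{-\alpha}$, where $\mu=B^4/(B-1)^3$, $\alpha=2+3/(N-3)$ and $B=4\cos^2(\pi/N)$, for an explicit real number $N>3$. The Stanley and ascent lattices are the cases $N=4$ and $N=5$, and every exponent $\alpha>2$ occurs. We show that these two lattices start an infinite chain of lattices converging to the Tamari lattice, and that no further member of the chain has a D-finite interval series. We also show that the algebraic series of ascent intervals is the first of an infinite family of algebraic counting series, with exponents $7/2$, $13/5$, $19/8,\ldots$ In terms of planar maps, our solution counts Schnyder woods by clockwise faces, and ascent intervals are the Schnyder woods with no such face.
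\end{abstract}

\section{Introduction and main results}

The set of Dyck paths of size $n$ carries several lattice structures whose intervals have been counted. In the Stanley lattice, intervals are pairs of non-crossing paths, and they encode Schnyder woods~\cite{Bon,BB}. The Tamari lattice is a suborder of it. Its intervals were counted by Chapoton~\cite{Cha}, and encode planar triangulations~\cite{BB}. Between the two lies the \emph{ascent lattice}, introduced by Chenevi\`ere~\cite{Che} and related to a poset of Nadeau and Tewari~\cite{NT}. Its intervals were counted by Baril, Bousquet-M\'elou, Kirgizov and Naima~\cite{BBKN}. Up to constant factors, the interval numbers of the Stanley, ascent and Tamari lattices grow respectively like
\[
16^n\,n^{-5},\qquad \Big(\frac{11+5\sqrt5}{2}\Big)^n n^{-7/2},\qquad \Big(\frac{256}{27}\Big)^n n^{-5/2}.
\]
These results were obtained by three different methods. In this paper we place them in a single model, which we solve.

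Write $U$ and $D$ for up and down steps, and let the path $P$ lie weakly below the path $Q$. If $(P,Q)$ is not a Tamari interval, then for some $i$ the two paths read, starting from their $i$th up steps,
\begin{equation}\label{obs}
U\,P'\,U \qquad\text{and}\qquad U\,Q'\,D,
\end{equation}
where $[P',Q']$ is a possibly empty Tamari interval (Lemma~\ref{lem:obs}). We call this an \emph{obstruction}, and $[P',Q']$ its \emph{content}. Ascent intervals are the pairs having no obstruction of empty content.

We give to each Tamari interval $I$ a weight $\lambda(I)\ge0$. The weight of a pair of non-crossing paths is the product of the weights of the contents of its obstructions. Let $g(n)$ be the total weight of pairs of size $n$, and set
\begin{equation}\label{GT}
G(t)=\sum_{n\ge0}g(n)t^n,\qquad T(t)=\sum_I\big(1-\lambda(I)\big)t^{|I|},
\end{equation}
where $|I|$ is the size of the paths forming $I$. We obtain an exact expression of $G(t)$ (Proposition~\ref{prop:IE} and Theorem~\ref{thm:exact}), and derive from it the following law.

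\begin{theorem}\label{thm:main}
Assume that $\lambda$ is bounded, and is non-zero on two intervals of consecutive sizes. Then the equation
\begin{equation}\label{state}
T\!\left(\frac{(B-1)^3}{B^4}\right)=\frac{B^2(B-2)}{(B-1)^3}
\end{equation}
has a unique root $B$ in $(1,4)$. Write $B=4\cos^2(\pi/N)$, with $N>3$ real. There exists $C>0$ such that, as $n$ tends to infinity,
\[
g(n)\sim C\mu^n n^{-\alpha},\qquad\text{with}\qquad \mu=\frac{B^4}{(B-1)^3},\qquad \alpha=2+\frac3{N-3}.
\]
\end{theorem}

Thus the growth rate determines the exponent, whatever the weights. For the Stanley lattice, $T=0$ and $N=4$. For the ascent lattice, $T=1$, so that $B^2-3B+1=0$ and $N=5$. This accounts for both the golden ratio and the exponent $7/2$. The Tamari lattice, for which $\lambda=0$, is a singular limit: as $B\to4$, the growth rate tends to $256/27$, but the exponent tends to $2$ rather than $5/2$.

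\begin{corollary}\label{cor:all}
Give the same weight $\lambda>0$ to all obstructions. Then $\lambda\mapsto\alpha$ is an increasing homeomorphism from $(0,\infty)$ onto $(2,\infty)$.
\end{corollary}

Many weights with values in $\{0,1\}$ define partial orders (Proposition~\ref{prop:order}), and Theorem~\ref{thm:main} then counts their intervals. The simplest choice is to forbid the obstructions whose content has size less than $K$. We denote the resulting order on paths of size $n$ by $\LD^{(K)}_n$. It is the Stanley lattice for $K=0$, the ascent lattice for $K=1$, and the Tamari lattice for $K\ge n$.

\begin{theorem}\label{thm:lattices}
For all $K$ and $n$, the poset $\LD_n^{(K)}$ is a lattice. For $K$ fixed, its number of intervals is equivalent to $C_K\mu_K^n n^{-\alpha_K}$, where $\mu_K$ decreases to $256/27$ and $\alpha_K$ decreases to $2$ as $K$ grows. For $K\ge2$, the exponent $\alpha_K$ is irrational and the generating function of intervals is not D-finite.
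\end{theorem}

The first values are as follows.
\[
\begin{array}{c|ccccc}
K&0&1&2&3&\text{Tamari}\\ \hline
\mu_K&16&\approx 11.09&\approx 10.37&\approx 10.09&256/27\\
\alpha_K&5&7/2&\approx 3.15&\approx 2.98&5/2
\end{array}
\]

The algebraicity of the series of ascent intervals extends in a different direction. In Section~\ref{sec:depth} we define the \emph{depth} of a Tamari interval, as the number of rounds of a simple peeling procedure. Only the empty interval has depth $0$.

\begin{theorem}\label{thm:alg}
Fix $r\ge0$, and let $g(n)$ be the number of pairs of non-crossing Dyck paths of size $n$ in which the content of every obstruction has depth greater than $r$. Then the estimate of Theorem~\ref{thm:main} holds with $N=r+5$, so that $\alpha=2+3/(r+2)$. If $r$ is a multiple of $3$, the series $G(t)$ is algebraic.
\end{theorem}

The case $r=0$ gives the algebraicity and the asymptotic form established in~\cite[Thm.~1]{BBKN}. The next algebraic case, $r=3$, has $g(n)\sim C(4+4\sqrt2)^n n^{-13/5}$.

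Continuously varying exponents are known for other models, such as loop models on planar maps~\cite{BBG} and random walks in cones~\cite{DW}. The numbers $4\cos^2(\pi/N)$ with $N$ an integer also govern algebraicity for coloured maps~\cite{Tut95,BBM}. In~\cite{BBKN}, the results of~\cite{DW} give the exponents of the ascent posets on $m$-Dyck paths. We reduce our problem to a quadrant walk too, but by inclusion--exclusion in the style of~\cite{GJ}. Some steps then get the weight $1-T$, which is negative as soon as $N>5$, so that probabilistic estimates do not apply. We use instead the boundary value approach of~\cite{FIM}, with a theta parametrization of the kernel as in~\cite{EP}. The \emph{multiplicative decoupling}, which is rational in~\cite{BBKN}, is here provided by the gamma functions of Ruijsenaars~\cite{Rui}.

\medskip\noindent\textbf{Outline of the paper.}
Section~\ref{sec:orders} describes obstructions, the orders that they define, and the link with Schnyder woods. In Section~\ref{sec:rec} we reduce the enumeration to one equation in two catalytic variables, and count Tamari intervals by depth. We solve this equation in Section~\ref{sec:exact}, where we also establish algebraicity. The asymptotic results are proved in Section~\ref{sec:asympt}, using estimates deferred to Appendix~\ref{app}. We end with some questions.

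\section{Orders defined by obstructions}\label{sec:orders}

\subsection{Definitions}

Let $P$ be a Dyck path of size $n$, that is, with $n$ up steps. We denote by $p_i$ the starting height of its $i$th up step, and use $q_i$ similarly for a path $Q$. These sequences are characterized by $p_1=0$ and $0\le p_{i+1}\le p_i+1$. The path $P$ lies (weakly) below $Q$ if and only if $p_i\le q_i$ for all $i$. We then call $(P,Q)$ a \emph{non-crossing pair}.

An index $j>i$ is a \emph{descendant} of $i$ in $P$ if $p_h>p_i$ for all $h\in(i,j]$. This defines a forest, in which $j$ has $p_j$ ancestors. Let $\ell_P(i)$ be the number of descendants of $i$. The Tamari order is given by
\[
P\preceq Q\iff \ell_P(i)\le\ell_Q(i)\ \text{ for all } i
\]
(see~\cite{HT,BFP}). It implies that $P$ lies below $Q$. By~\cite{Cha}, the number of Tamari intervals of size $n\ge 0$ is $\tau_n=2(4n+1)!/((n+1)!(3n+2)!)$. This is also Tutte's number of triangulations~\cite{Tut62}, and its generating function is
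\begin{equation}\label{tam}
T_\infty(t):=\sum_{n\ge0}\tau_nt^n=(1+a)^2(1-a),\qquad\text{where}\quad a=t(1+a)^4.
\end{equation}

A \emph{window} is a set of consecutive indices. The \emph{restriction} $P_V$ of $P$ to a window $V$ is obtained by keeping the up steps indexed by $V$ and their matching down steps. Restriction preserves the Tamari order.

\subsection{A characterisation of obstructions}

We identify the obstruction~\eqref{obs} with the window $[i,j]$, where $j=i+|P'|+1$. An obstruction of empty content is called a \emph{defect}. Thus $[i,i+1]$ is a defect if $p_{i+1}=p_i+1$ and $q_{i+1}\le q_i$. By the characterisation of the ascent order in~\cite[Sec.~2.2]{BBKN}, ascent intervals are the non-crossing pairs without defect.

\begin{lemma}\label{lem:obs}
The obstructions of $(P,Q)$ are the minimal windows $V$ such that $P_V\not\preceq Q_V$. Two distinct obstructions share at most an endpoint.
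\end{lemma}

\begin{proof}
If $[i,j]$ has the form~\eqref{obs}, then $\ell_P(i)\ge j-i>\ell_Q(i)$, so the Tamari inequality fails on $[i,j]$. It holds on $[i,j-1]$ and on $[i+1,j]$.

Conversely, let $[i,j]$ be a minimal window on which it fails. By minimality it fails only at the index $i$, and $\ell_Q(i)=j-i-1<\ell_P(i)$. For $i<h<j$ we have $\min(\ell_P(h),j-h)\le\ell_Q(h)<j-h$. Hence $j$ is a descendant of $i$ in $P$, but of no such $h$. This gives~\eqref{obs}. We also obtain $\ell_P(h)\le\ell_Q(h)$, so no obstruction starts at $h$. Since $i$ determines $j$, the last statement follows.
\end{proof}

\subsection{Lattice properties}

A class $\cC$ of Tamari intervals is \emph{hereditary} if it is closed under taking subintervals and under restriction to windows. We write $P\le_\cC Q$ if $P$ lies below $Q$ and no obstruction of $(P,Q)$ has its content in $\cC$.

\begin{proposition}\label{prop:order}
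If $\cC$ is hereditary, then $\le_\cC$ is a partial order. If $\cC$ consists of the intervals of size less than $K$, this order $\LD_n^{(K)}$ is a lattice.
\end{proposition}

\begin{proof}
For the first statement, only transitivity needs a proof. Let $P\le_\cC Q\le_\cC R$, and assume that $(P,R)$ has an obstruction $V$ with content in $\cC$. On $V$, one of the pairs $(P,Q)$ and $(Q,R)$ violates the Tamari inequality. Take a minimal window $V'\subseteq V$ with this property. It is an obstruction of one of these two pairs. On the interior of $V'$, the restrictions satisfy $P\preceq Q\preceq R$. Hence the content of $V'$ is a subinterval of a restriction of the content of $V$. It thus belongs to $\cC$, a contradiction.

Now let $E(P)$ be the set of pairs $(i,j)$ such that $j\le i+K$ and $j$ is a descendant of $i$ in $P$. By Lemma~\ref{lem:obs}, $P\le Q$ in $\LD_n^{(K)}$ if and only if $P$ lies below $Q$ and $q_j>q_i$ for all $(i,j)\in E(P)$. As $(UD)^n$ is the minimum, it suffices to construct the join of two paths $P$ and $P'$. Let $E=E(P)\cup E(P')$, and define recursively
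\[
m_j=\max\big(\{p_j,p'_j\}\cup\{m_h+1:(h,j)\in E\}\big).
\]
If $(h,j)\in E$ and $h<i<j$, then $(h,i)\in E$. It follows that $m_{j+1}\le m_j+1$, so that $m$ encodes a Dyck path $M$. This path is an upper bound of $P$ and $P'$, and lies below any other upper bound $Q$.

To prove that $M\le Q$, it is enough to show that $(i,j)\in E$ whenever $i$ is the parent of $j$ in $M$ and $j\le i+K$. Assume that $(i,j)\notin E$. Since $m_h\ge m_j$ for $i<h<j$, every pair $(h,j)\in E$ has $h<i$. Then $(h,i)\in E$, and $m_h+1\le m_i<m_j$. For the same reason $j$ has no ancestor in $[i,j)$, either in $P$ or in $P'$. Thus $\max(p_j,p'_j)\le\max(p_i,p'_i)\le m_i<m_j$. This contradicts the definition of $m_j$.
\end{proof}

Theorem~\ref{thm:main} applies to $\le_\cC$ for every hereditary class $\cC$ that misses some interval. Indeed, appending $UD$ to both paths produces missing intervals of all larger sizes.

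\subsection{Schnyder woods}

In a Schnyder wood, the inner edges of a planar triangulation are oriented and coloured $0,1,2$. In clockwise order around each inner vertex, one meets one outgoing $0$-edge, the incoming $1$-edges, one outgoing $2$-edge, the incoming $0$-edges, one outgoing $1$-edge, and the incoming $2$-edges. The bijection of~\cite[Sec.~3]{BB} with non-crossing pairs is as follows. The path $P$ is the contour of the tree of $0$-edges. If $v_1,\dots,v_n$ are the inner vertices in clockwise preorder and $i<n$, then the $i$th up step of $Q$ is followed by as many down steps as $v_{i+1}$ has incoming $1$-edges.

\begin{proposition}\label{prop:schnyder}
This bijection sends defects to clockwise faces. In particular, ascent intervals of size $n$ are in bijection with Schnyder woods having $n$ inner vertices and no clockwise face.
\end{proposition}

\begin{proof}
A clockwise face consists of a $0$-edge $v\to v'$, a $2$-edge $v'\to v''$ and a $1$-edge $v''\to v$. Around $v$, it immediately follows the outgoing $0$-edge. By the local rule, the face in this position is clockwise if and only if $v$ has an incoming $1$-edge and is the first child of an inner vertex. For $v=v_{i+1}$, this means that $[i,i+1]$ is a defect.
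\end{proof}

\section{Recursive constructions}\label{sec:rec}

\subsection{Reduction to a quadrant walk}

Let $T$ be an indeterminate. Let $W(t,T)$ count non-crossing pairs, including the empty one, with a weight $t$ per unit of size and a weight $1-T$ per defect.

\begin{proposition}\label{prop:IE}
For any weights $\lambda$, the series~\eqref{GT} satisfy $G(t)=W(t,T(t))$. Moreover, the series
\[
\cW(t,X):=W(t,T_\infty(t)-X)
\]
has nonnegative coefficients, and $G(t)=\cW(t,X(t))$ with $X(t)=\sum_I\lambda(I)t^{|I|}$.
\end{proposition}

\begin{proof}
Write $\lambda=1-(1-\lambda)$ and expand the products. Then $G(t)$ counts pairs in which some obstructions are marked, a marked obstruction of content $I$ having weight $-(1-\lambda(I))$. By Lemma~\ref{lem:obs} the contents are disjoint. Erasing the marked ones leaves a non-crossing pair with marked defects. Conversely, an arbitrary Tamari interval can be inserted in each marked defect, and the paths remain non-crossing. Each defect thus receives the total weight $1-T(t)$.

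Finally, $\cW(t,X)$ is the series $G$ obtained by giving the weight $X$ to the empty interval and the weight $0$ to all others.
\end{proof}

Let $R(x,y)$ count non-empty non-crossing pairs, a pair of size $n$ with $d$ defects having weight $t^{n-1}(1-T)^dx^{p_n}y^{q_n-p_n}$. Thus $W=1+tR(1,1)$.

\begin{proposition}\label{prop:eq}
We have
\begin{equation}\label{func}
\Big(y-1+tTx-\frac{tx^2y}{x-y}\Big)R(x,y)=y-\mathsf A(x)-\frac{ty^3}{x-y}R(y,y),
\end{equation}
where
\[
\mathsf A(x)=1+t\,\frac{x^2R(x,1)-R(1,1)}{x-1}-tTxR(x,1).
\]
In particular, $\mathsf A(0)=W(t,T)$.
\end{proposition}

\begin{proof}
A pair of size $n$ is extended by choosing $0\le p_{n+1}\le p_n+1$ and $p_{n+1}\le q_{n+1}\le q_n+1$. This creates a defect if $p_{n+1}=p_n+1$ and $q_{n+1}\le q_n$. Hence the monomial $x^iy^j$ is replaced by $t$ times
\[
\frac1{y-1}\left(y^{j+1}\,\frac{x^{i+2}-y^{i+2}}{x-y}-\frac{x^{i+2}-1}{x-1}\right)-Tx^{i+1}\,\frac{y^j-1}{y-1}.
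\]
Summing over all pairs, and adding $1$ for the pair of size $1$, gives~\eqref{func}.
\end{proof}

\subsection{The depth of a Tamari interval}\label{sec:depth}

Consider two rules that delete indices from a non-empty Tamari interval $[P,Q]$. The first deletes the indices having no ancestor in $P$. The second deletes the last index and its ancestors in $Q$. In round $1$, we apply the first rule. In round $2$, we apply the second rule to the restriction of $[P,Q]$ to each maximal remaining window. We continue in this way, alternating the two rules. The \emph{depth} of $[P,Q]$ is the number of rounds needed to delete everything.

\begin{lemma}\label{lem:depth}
The generating function of Tamari intervals of depth at most $r$ is the series $y_1$ defined by the system
\begin{equation}\label{walls}
y_0=y_{r+1}=1,\qquad y_h=1+t\,y_{h-1}y_h^2y_{h+1}\quad(1\le h\le r).
\end{equation}
Moreover, there are intervals of depth greater than $r$ in every large enough size.
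\end{lemma}

\begin{proof}
Let $F_r(x)$ count intervals of depth at most $r$, with $x$ marking the indices deleted in round $1$. In terms of binary trees, the two rules delete respectively the left branch of the lower tree and the right branch of the upper tree. The mirror symmetry of binary trees reverses the Tamari order, is compatible with restrictions, and exchanges the two rules. Hence we get the same series $F_r(x)$ if we start with the second rule.

Take a non-empty interval $[P,Q]$ and write $P=UP'DP''$. Let $Q'$ be the restriction of $Q$ to the window of $P'$, and write $Q'=\tilde QD^d$ with $d$ maximal. The second rule deletes $d$ indices from $[P',Q']$. There is a unique factorization
\[
Q=U\tilde Q\,Q_0D\,Q_1D\cdots Q_dD\,Q_{d+1}
\]
in which the $Q_j$ are Dyck paths. For paths of this form, $P\preceq Q$ holds if and only if $P'\preceq Q'$ and $P''=P_0\cdots P_{d+1}$ with $P_j\preceq Q_j$ for all $j$. The windows left by round $1$ are that of $P'$, and those left in the $d+2$ intervals $[P_j,Q_j]$. Therefore
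\[
F_0(x)=1,\qquad F_r(x)=1+tx\,F_r(x)^2\,F_{r-1}\big(F_r(x)\big).
\]
The series $y_0=1$ and $y_h=F_{r+1-h}(y_{h-1})$ then satisfy~\eqref{walls}, and $y_1=F_r(1)$. By induction $F_{r+1}\ne F_r$, so that some interval has depth $r+1$. Appending $UD$ to both of its paths does not change its depth.
\end{proof}

The system~\eqref{walls} also counts labelled trees confined between two walls. Such systems were solved with elliptic functions in~\cite{BDG}, and the same will happen here.

\section{Exact enumeration}\label{sec:exact}

\subsection{A parametrization of the kernel}

Set
\[
t_*(B)=\frac{(B-1)^3}{B^4},\qquad T_*(B)=\frac{B^2(B-2)}{(B-1)^3}.
\]
For $B>1$, the curve $(t_*,T_*)$ has two branches above $0<t<27/256$, which meet at $B=4$. Taking $a=1/(B-1)$ in~\eqref{tam} shows that the branch $B>4$ is the graph of $T_\infty$. Let the branch $1<B<4$ be the graph of $T_c$. On both branches, $dT_*/dt_*=B^6/(B-1)^6$. Hence
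\[
X_c(t):=T_\infty(t)-T_c(t)
\]
has a negative derivative, and decreases from $+\infty$ to $0$. Let $\cR$ be the open region $T_c(t)<T<T_\infty(t)$ between the two branches.

Take real parameters $N>3$ and $L>0$, and write
\[
k=N-3,\qquad \nu=e^{-2\pi L/N},\qquad B=4\cos^2(\pi/N).
\]
We use the odd theta functions
\[
\vartheta_M(w)=\sin\frac{\pi w}M\prod_{m\ge1}\big(1-e^{2\pi \ii(\ii mL+w)/M}\big)\big(1-e^{2\pi \ii(\ii mL-w)/M}\big),
\]
which satisfy $\vartheta_M(w+M)=-\vartheta_M(w)$ and $\vartheta_M(w+\ii L)=-e^{-\pi \ii(2w+\ii L)/M}\vartheta_M(w)$. We abbreviate $[w]=\vartheta_N(w)$ and $\ang w=\vartheta_k(w)$. Note that $[w]$ depends on $L$ only through $\nu$. Define
\begin{equation}\label{tT}
t=\frac{[1]^5[3]^3}{[2]^8},\qquad T=\frac{[2]^3[4]}{[1][3]^3},
\end{equation}
and
\[
x(w)=\frac{[2]^4}{[1]^3[3]}\,\frac{[w+\h1][w-\h1]}{[w+\h3][w-\h3]},\qquad
y(w)=\frac{[2]^2}{[1][3]}\,\frac{[w+\h1][w+\h5]}{[w+\h3]^2}.
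\]
These two functions have periods $N$ and $\ii L$, and satisfy $x(-w)=x(w)$ and $y(k-w)=y(w)$. Three instances of Weierstrass' three-term identity for theta functions give
\begin{gather}
y-1=\frac{[1]}{[3]}\,\frac{[w-\h1][w+\h7]}{[w+\h3]^2},\label{ym1}\\
x-y=\frac{[2]^2}{[1]^2}\,\frac{[w+\h1]^3}{[w+\h3]^2[w-\h3]},\qquad
y-1+tTx=\frac{[w-\h1]^2[w+\h5]}{[w+\h3]^2[w-\h3]}.\notag
\end{gather}
Hence $(x(w),y(w))$ lies on the cubic
\begin{equation}\label{cubic}
(x-y)(y-1+tTx)=tx^2y,
\end{equation}
on which the left-hand side of~\eqref{func} vanishes. The coefficient of $R(y,y)$ becomes
\[
\chi(w):=\frac{ty^3}{x-y}=\frac{[1]^4}{[2]^4}\,\frac{[w+\h5]^3[w-\h3]}{[w+\h3]^4}.
\]

\begin{lemma}\label{lem:param}
The map $(N,L)\mapsto(t,T)$ sends $(3,\infty)\times(0,\infty)$ into $\cR$, and is locally biholomorphic at each point of this set. As a function of $(N,\nu)$, it is also locally biholomorphic at each point $(N,0)$. There it takes the value $(t_*(B),T_*(B))$, and
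\begin{equation}\label{transv}
T-T_c(t)=\frac{B^3(4-B)^3}{(B-1)^2}\,\nu+O(\nu^2).
\end{equation}
\end{lemma}

\begin{proof}
Up to a factor independent of $w$, we have $[w]=\sin(\pi w/N)\big(1+4\nu\sin^2(\pi w/N)+O(\nu^2)\big)$. Therefore
\begin{align*}
t&=t_*(B)\big(1-(4-B)^2(3B-2)\nu+O(\nu^2)\big),\\
T&=T_*(B)\big(1-(4-B)^2(B^2-3B+1)\nu+O(\nu^2)\big).
\end{align*}
This gives~\eqref{transv}. As $t_*'(B)\neq0$, the statements at $\nu=0$ follow.

For finite $L$, the fibres of $x$ are the pairs $\{w,-w\}$, and $y$ is not even. So the torus $\mathbb C/(N\mathbb Z+\ii L\mathbb Z)$ maps birationally to its image. The cubic~\eqref{cubic} is thus smooth and isomorphic to this torus. On the other hand, at $(t_*(B),T_*(B))$ the cubic has the singular point $(B^2/(B-1),B/(B-1))$, for any $B>1$. Since $t>0$, the image of the parameter set avoids the boundary of $\cR$. This image is connected, and meets $\cR$ by~\eqref{transv}. Hence it is contained in $\cR$.

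The points $w=-1/2$ and $w=1/2$ are sent to $(0,0)$ and $(0,1)$. So $(t,T)$ determines, up to isomorphism, the torus marked with the point $1$. This point is not of order $2$, so the marked rectangular torus has no non-trivial automorphism. Thus $(N,L)$ are local complex coordinates on the space of marked tori. Our map is therefore locally injective, and hence locally biholomorphic.
\end{proof}

\subsection{A boundary value problem}

For $|\Re w|<k+1/2$ and $\epsilon>0$ small, let
\[
\phi(w)=\exp\left(\frac12\int_{\mathbb R+\ii\epsilon}\frac{e^{2w\xi}\,\sinh2\xi}{\xi\,\sinh N\xi\,\sinh k\xi}\,d\xi\right).
\]
It tends to $1$ exponentially fast as $\Im w\to+\infty$. The residue at $\xi=0$ gives the first identity below. Summing the residues at $\xi=\ii\pi m/N$, $m\ge1$, gives the second:
\begin{equation}\label{phi}
\phi(-w)=e^{4\pi \ii w/(Nk)}\phi(w),\qquad
\frac{\phi(w-k)}{\phi(w)}=\frac{1-e^{2\pi \ii(w+5/2)/N}}{1-e^{2\pi \ii(w+1/2)/N}}.
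\end{equation}
So $\phi$ is meromorphic on $\mathbb C$, and its zeros and poles are real. Define
\begin{equation}\label{Phi}
\Phi(w)=e^{2\pi \ii w/(Nk)}\phi(w)\prod_{m\ge1}\phi(\ii mL+w)\phi(\ii mL-w),\qquad
H(w)=\frac{[w+\h3][w-\h3]}{\Phi(w)^3}.
\end{equation}
The function $\Phi$ has no zero or pole for $|\Re w|<k+1/2$. By~\eqref{phi} it is even, and
\begin{equation}\label{Phishift}
\Phi(w+k)=\frac{[w-\h5]}{[w-\h1]}\,\Phi(w),\qquad \Phi(w+\ii L)=e^{2\pi \ii(2w+\ii L)/(Nk)}\Phi(w).
\end{equation}
Up to a Gaussian factor, it is a product of two elliptic gamma functions~\cite{Rui}. It follows that $H$ is even and satisfies
\begin{equation}\label{Hshift}
H(w+k)=\rho(w)H(w),\qquad H(w+\ii L)=e^{-2\pi \ii(2w+\ii L)/k}H(w),
\end{equation}
where
\[
\rho(w):=\frac{\chi(w+k)}{\chi(-w)}=\frac{[w-\h1]^3[w-\h9]}{[w-\h5]^3[w+\h3]}.
\]
Thus $H/\chi$ is invariant under $w\mapsto k-w$. It has no zero or pole for $0\le\Re w\le k$. This is the multiplicative decoupling of $\chi$.

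We also set $\sigma(w)=y(-w)(1-\rho(w))$. Since $\rho(3/2)=1$, the only possible poles of $\sigma$, modulo the periods, are $-3/2$, $3/2$ and $5/2$. Their orders are at most $1$, $1$ and $2$, respectively. Finally, for $0<\Re w<k$, let
\begin{equation}\label{int}
\cI(w)=\frac{\vartheta_k'(0)}{2\pi \ii}\int_{-\ii L/2}^{\ii L/2}\frac{y(u)\,\ang{2u}}{H(u)\,\ang{w+u}\ang{w-u}}\,du.
\end{equation}

\begin{proposition}\label{prop:bvp}
There is a unique pair $(A,\Delta)$ of $\ii L$-periodic functions, holomorphic in a neighbourhood of the strip $0\le\Re w\le k/2$, such that
\begin{equation}\label{bvp}
A(-w)=A(w),\qquad \Delta(k-w)=\Delta(w),\qquad A+\chi \Delta=y.
\end{equation}
It is given by $A=y-H\cI$ and $\Delta=H\cI/\chi$. The function $A$ is meromorphic on $\mathbb C$, holomorphic for $|\Re w|<k+3/2$, and satisfies
\begin{equation}\label{diff}
A(w+k)=\rho(w)A(w)+\sigma(w).
\end{equation}
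\end{proposition}

\begin{proof}
If there are two solutions, then $E=(A_1-A_2)/H=(\Delta_2-\Delta_1)\chi/H$ is holomorphic on the strip. It is invariant under both $w\mapsto-w$ and $w\mapsto k-w$, so it extends to an entire $k$-periodic function. By~\eqref{Hshift}, $E(w)\ang w^2$ is then an entire elliptic function. It vanishes at $0$, so $E=0$.

By~\eqref{Hshift}, the integrand of~\eqref{int} is $\ii L$-periodic in $u$, and $H\cI$ is $\ii L$-periodic in $w$. We have $\cI(k-w)=\cI(w)$, which gives the symmetry of $\Delta$. Let us continue $\cI$ across the imaginary axis. The poles $u=w$ and $u=-w$ cross the contour in opposite directions. Their residues give
\[
\cI(w)=\cI(-w)+\frac{y(w)-y(-w)}{H(w)}.
\]
Hence $A=y-H\cI$ is even, and it is holomorphic for $|\Re w|<k$.

Eliminating $\Delta(w+k)=\Delta(-w)$ from~\eqref{bvp} gives~\eqref{diff}, which continues $A$ to the plane. As $\rho$ and $\sigma$ are holomorphic for $|\Re w|<3/2$, no pole appears for $|\Re w|<k+3/2$.
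\end{proof}

\subsection{The generating function}

\begin{theorem}\label{thm:exact}
The series $\cW(t,X)$ converges for $0<t<27/256$ and $0\le X<X_c(t)$. For all $N>3$ and $L>0$, if $t$ and $T$ are given by~\eqref{tT}, then
\[
\cW\big(t,T_\infty(t)-T\big)=A(1/2).
\]
For $N>7/2$, this value is
\[
1+\frac{[1][2]}{\Phi(\h1)^3}\,\frac{\vartheta_k'(0)}{2\pi \ii}\int_{-\ii L/2}^{\ii L/2}\frac{y(u)\,\ang{2u}\,\Phi(u)^3}{[u+\h3][u-\h3]\,\ang{\h1+u}\ang{\h1-u}}\,du.
\]
\end{theorem}

\begin{proof}
First let $L\to0$, with $N$ in a compact subinterval of $(4,\infty)$, and put $z=e^{-2\pi/L}$. By Jacobi's imaginary transformation, $[w]$ is proportional to
\[
e^{-\pi w^2/(NL)}\sinh\frac{\pi w}L\prod_{m\ge1}(1-z^{mN+w})(1-z^{mN-w}).
\]
The Gaussian factors cancel in $t$, $T$, $x$ and $y$. We find that $t\sim z$ and $T\to1$. Moreover, $x$ stays bounded on the strip $|\Re w|\le1/2$, and $y$ stays bounded on the strip $-1/2\le\Re w\le k+1/2$.

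There are at most $16^n$ pairs of size $n$. So $R(x,y)$ converges when $x,y,T$ are bounded and $t$ is small. For $L$ small, the function $\Delta(w)=R(y(w),y(w))$ is thus holomorphic on the second strip. On the first strip, \eqref{func} gives $\mathsf A(x(w))=y-\chi\Delta$. Therefore $y-\chi\Delta$ and $\Delta$ solve~\eqref{bvp}. Since $x(1/2)=0$, we get $A(1/2)=\mathsf A(0)=W(t,T)$.

Now move $(N,L)$ along a path in $(3,\infty)\times(0,\infty)$. By Lemma~\ref{lem:param}, both $t$ and $X=T_\infty(t)-T$ stay positive, and $A(1/2)$ is locally a holomorphic function of $(t,X)$. The identity $\cW=A(1/2)$ persists as long as $(t,X)$ stays inside the domain of convergence of $\cW$. Suppose that it reaches the boundary of this domain, for the first time at $(t_0,X_0)$. The domain is logarithmically convex, so $A(1/2)$ continues $\cW$ analytically at this point. But the series $s\mapsto\cW(st_0,sX_0)$ has nonnegative coefficients and radius $1$. This contradicts Pringsheim's theorem.

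The identity thus holds for all $(N,L)$. Letting $L\to\infty$, we approach any point of the curve $X=X_c(t)$. Since the coefficients of $\cW$ are nonnegative, it converges below this curve. The last formula is $A=y-H\cI$ at $w=1/2$, where $y=1$.
\end{proof}

\subsection{Algebraicity}\label{sec:alg}

Fix $r\ge0$ and $N=r+5$. Let $\lambda(I)=1$ if $I$ has depth greater than $r$, and $\lambda(I)=0$ otherwise. By Lemma~\ref{lem:depth}, $T(t)=y_1$ is algebraic over $\mathbb Q(t)$.

\begin{lemma}\label{lem:fixedN}
For this value of $N$ and all $L>0$, the numbers~\eqref{tT} satisfy $T=T(t)$. Consequently, $B=4\cos^2(\pi/N)$ is a root of~\eqref{state}.
\end{lemma}

\begin{proof}
Identity~\eqref{ym1} can be written $y(w)=1+t\,y(w-1)y(w)^2y(w+1)$. Moreover $y(1/2)=1$, $y(3/2)=T$, and $y(r+3/2)=y(k-1/2)=1$. So the numbers $y(h+1/2)$ solve~\eqref{walls}. As $L\to0$ they tend to $1$, while $t\to0$. By the implicit function theorem, they are the values of the series $y_h$ when $L$ is small. The identity $T=T(t)$ extends to all $L$ by analyticity, because $0<t<27/256$. It remains to let $L\to\infty$.
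\end{proof}

\begin{proposition}\label{prop:alg}
If $N=3m+2$ with $m\ge1$, the series $G(t)$ is algebraic.
\end{proposition}

\begin{proof}
Fix $L$. We first prove that $A$ has period $Nk$. As $k$ is coprime to $N$, the points $w_j=-3/2+jk$, for $0\le j<N$, represent all half-integers modulo $N$. The function $\rho$ has a simple pole at $w_0$, a triple zero at $w_m$, a triple pole at $w_{2m}$ and a simple zero at $w_{3m}$. Consider the divisor with the following multiplicities:
\[
\begin{array}{c|ccccc}
j&0&1,\dots,m&m+1,\dots,2m&2m+1,\dots,3m&3m+1\\ \hline
\text{multiplicity at }w_j&0&-1&2&-1&0
\end{array}
\]
It has degree $0$. It is invariant under $w\mapsto-w$, which exchanges $w_j$ and $w_{3m+1-j}$, and a fixed point in its support has multiplicity $2$. By Abel's theorem it is the divisor of a function $\tilde H$ with periods $N$ and $\ii L$. This function is even, since it has no zero or pole at $0$. Comparing divisors shows that $\tilde H(w+k)/\tilde H(w)$ is a constant multiple of $\rho(w)$. Both equal $1$ at $w=(\ii L-k)/2$, so they coincide.

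Let $f=A/\tilde H$. By~\eqref{diff},
\[
S(w):=f(w+Nk)-f(w)=\sum_{j=0}^{N-1}\frac{\sigma(w+jk)}{\tilde H(w+(j+1)k)}.
\]
This function has periods $1$ and $\ii L$. It is odd, because $f$ is even. The function $\sigma$ has poles of orders at most $1,2,1$ at $w_0,w_{2m},w_{3m+1}$. At these points $\tilde H(w+k)$ does not vanish, and its zeros elsewhere are double. So $S$ has at most one pole modulo its periods, at $1/2$, of order at most $2$. Being odd about $1/2$, it has at most a simple pole there. Hence it is constant, and so it is zero. Thus $A$ has periods $Nk$ and $\ii L$. By~\eqref{diff}, its poles lie in $1/2+\mathbb Z+\ii L\mathbb Z$.

Let $\mathbb K\subset\mathbb C$ be the algebraic closure of $\mathbb Q(t)$, where $t$ is the number~\eqref{tT}. It contains $T$ by Lemma~\ref{lem:fixedN}. The torus with periods $Nk$ and $\ii L$ is an unramified cover of the cubic~\eqref{cubic}, so it is defined over $\mathbb K$, as are $y$ and $\chi$. If we take $-1/2$ as origin, the half-integers are torsion points. Hence they are defined over $\mathbb K$, and so are the involutions $w\mapsto-w$ and $w\mapsto k-w$.

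Consider the finite-dimensional space of functions on this torus whose poles are bounded by those of $A$. By Proposition~\ref{prop:bvp}, $A$ is the only element of this space that is even, and for which $(y-A)/\chi$ is invariant under $w\mapsto k-w$ and regular on the strip. These are affine conditions over $\mathbb K$. So $A$ is defined over $\mathbb K$, and $G(t)=A(1/2)\in\mathbb K$.

As $L$ varies, $t$ takes uncountably many values. For each of them, some non-zero polynomial with integer coefficients vanishes at $(t,G(t))$. One of these polynomials occurs uncountably often, and hence annihilates $G$.
\end{proof}

\section{Asymptotic enumeration}\label{sec:asympt}

\subsection{General weights}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The series $X(t)=T_\infty(t)-T(t)$ has nonnegative coefficients and converges for $|t|<27/256$. So there is a unique $t_c\in(0,27/256)$ such that $X(t_c)=X_c(t_c)$. This is equation~\eqref{state}, with $t_c=t_*(B)=1/\mu$. Let $N_c$ be the associated value of $N$, and $k_c=N_c-3$.

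By the assumption on $\lambda$, we have $|X(t)|<X(t_c)$ whenever $|t|\le t_c$ and $t\ne t_c$. By Theorem~\ref{thm:exact}, $G(t)=\cW(t,X(t))$ is holomorphic at all these points. We now study it near $t_c$.

\medskip\noindent\textbf{1. Analytic continuation.}
By Lemma~\ref{lem:param}, the point $(t,T(t))$ has coordinates $N(t)$ and $\nu(t)$, which are holomorphic near $t_c$ and real for real $t$. By~\eqref{transv}, and since $X_c'<0\le X'$, we have $\nu\sim c\,(t_c-t)$ with $c>0$.

Let $t$ range over a small disk around $t_c$, slit along $t\ge t_c$, both sides of the slit being included. Set $L=-N\log\nu/(2\pi)$ and $L_0=\Re L$. As $t\to t_c$,
\begin{equation}\label{regime}
L_0\to+\infty,\qquad \Im L=O(1),\qquad N-N_c=o(1/L_0).
\end{equation}
The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:est}
In the regime~\eqref{regime}, formulas~\eqref{Phi} and~\eqref{int} define functions $H$, $A$ and $\Delta$ that depend holomorphically on $(N,L)$. They satisfy~\eqref{Hshift}, \eqref{bvp} and~\eqref{diff}, with the strip replaced by $[0,k/2]+\ii L\mathbb R$. Moreover, $H$ and $A$ converge, locally uniformly away from the poles, to meromorphic functions $H_\infty$ and $A_\infty$ that are real on the real axis. These limits satisfy the equations of shift $k$ with $N=N_c$ and $\nu=0$, and $A_\infty$ is even and holomorphic for $|\Re w|<k_c+3/2$.
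\end{lemma}

In particular, $A(1/2)$ continues $G(t)$ to the slit disk, and is bounded there.

\medskip\noindent\textbf{2. The jump across the slit.}
Let $t>t_c$. Then $N$ and $k$ are real, and $\nu<0$. The two values of $\ii L$ are $\omega:=\ii L_0-N/2$ and $\omega+N$. We denote the corresponding functions by the indices $1$ and $2$. The functions $y,\chi,\rho,\sigma$ depend only on $(N,\nu)$, so they are the same on both sides. Hence
\[
E:=\frac{A_1-A_2}{H_1}=\frac{(\Delta_2-\Delta_1)\chi}{H_1}
\]
is even and $k$-periodic. The second expression shows that it is holomorphic on $[0,k/2]$, and hence on the real axis. The poles of $A_1,A_2$ and the zeros of $H_1$ lie on the lines $\Im w\in L_0\mathbb Z$. So $E$ is holomorphic for $|\Im w|<L_0$, and we can write
\[
E(w)=\sum_{m\in\mathbb Z}e_m\,e^{2\pi \ii mw/k},\qquad e_{-m}=e_m.
\]

Let $\eta=e^{2\pi \ii\omega/k}=e^{-\pi \ii N/k}|\nu|^{N/k}$. The function $A_1$ has period $\omega$, while $A_2$ has period $\omega+N$. By~\eqref{Hshift}, we have for $\Im w=-1$
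\[
E(\omega+w)=\eta\,e^{4\pi \ii w/k}\,b_t(w),\qquad\text{where}\quad b_t(w)=\frac{A_1(w)-A_2(w-N)}{H_1(w)}.
\]
Let $\beta_t(m)$ be the coefficient of $e^{2\pi \ii mw/k}$ in $b_t$ on this line. Then $e_m=\eta^{1-m}\beta_t(m-2)$. By Lemma~\ref{lem:est}, $b_t$ converges as $t\to t_c$ to the $k_c$-periodic function
\[
b(w)=\frac{A_\infty(w)-A_\infty(w-N_c)}{H_\infty(w)}.
\]
Let $\beta(m)$ be the Fourier coefficients of $b$ in the lower half-plane. Since $b_t$ is bounded on the line, we get $e_m=e_{-m}=O\big(|\eta|^{1+m}e^{2\pi m/k}\big)$ for $m\ge0$, uniformly in $m$.

This bound has two consequences. First, $E(1/2)=\eta\,\beta_t(-2)+O(\eta^2)$, so that
\begin{equation}\label{jump}
A_1(\h1)-A_2(\h1)=\eta\,\big(H_\infty(\h1)\,\beta(-2)+o(1)\big),
\end{equation}
where $H_\infty(1/2)\neq0$. Second, for $m\ge-1$ the coefficient $\beta_t(m)=\eta^{m+1}e_{m+2}$ tends to $0$. Hence $\beta(m)=0$ for $m\ge-1$.

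\medskip\noindent\textbf{3. The coefficient $\beta(-2)$ is not zero.}
In this step $\nu=0$, $N=N_c$, $k=k_c$, and we write $\psi=\pi/N$, so that $[w]=\sin\psi w$. Consider
\[
\Psi(w)=b(w)\,\sin^3\frac{\pi(w-\h1)}k\,\sin^2\frac{\pi(w-\h3)}k,
\]
which satisfies $\Psi(w+k)=-\Psi(w)$. We examine it on the strip $3/2\le\Re w\le k+3/2$.

We have $\rho'(3/2)=2\psi(3\cot\psi-\cot3\psi)=16\psi\cos^3\psi/\sin3\psi\neq0$, and $y(-w)$ has a double pole at $3/2$. So $\sigma$ has a simple pole at $3/2$. By~\eqref{diff}, $A_\infty$ has a simple pole at $k+3/2$, and by parity at $-k-3/2$. Hence $A_\infty(w)-A_\infty(w-N)$ has simple poles at $3/2$ and $k+3/2$, and no other pole in the strip.

Let $\Phi_\infty(w)=e^{2\pi \ii w/(Nk)}\phi(w)$ be the limit of $\Phi$. By~\eqref{Phishift}, it has no zero for $0\le\Re w<k+5/2$, and its poles in this range are simple and located at the points $1/2+mk$, $m\ge1$. So $\Phi_\infty(w)\sin(\pi(w-1/2)/k)$ has no zero or pole in our strip. Finally, the only zeros of $[w+3/2][w-3/2]$ in the strip are simple zeros at $3/2$ and $k+3/2$. It follows that $\Psi$ is entire and that $\Psi(3/2)\neq0$.

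Assume that $\beta(-2)=0$. Then $b(w)=O(e^{-6\pi|\Im w|/k})$ as $\Im w\to-\infty$. The same holds as $\Im w\to+\infty$, because $b$ is real on the real axis. Then $\Psi$ tends to $0$ in both directions. By Liouville's theorem it is zero, a contradiction.

\medskip\noindent\textbf{4. Conclusion.}
By~\eqref{jump}, the jump of $G$ across the slit is equivalent to $c'(t-t_c)^{N_c/k_c}$, for some $c'\ne0$. Here we use that $(N-N_c)\log|\nu|\to0$. For $\delta>0$ small, $G$ is holomorphic and bounded in the disk of radius $t_c+\delta$ slit along $[t_c,t_c+\delta]$. Cauchy's formula gives
\[
g(n)=\frac1{2\pi \ii}\int_{t_c}^{t_c+\delta}\frac{G(t+\ii0)-G(t-\ii0)}{t^{n+1}}\,dt+O\big((t_c+\delta)^{-n}\big)\sim C\,t_c^{-n}\,n^{-1-N_c/k_c},
\]
with $C\neq0$. As $g(n)\ge0$, we have $C>0$. Finally, $1+N/k=2+3/(N-3)$.
\end{proof}

\subsection{Special weights}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
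Here $X(t)=\lambda T_\infty(t)$, so that $\lambda=X_c(t_c)/T_\infty(t_c)$. This is a decreasing homeomorphism from $t_c\in(0,27/256)$ onto $(0,\infty)$. The exponent $\alpha$ is a decreasing homeomorphism from the same interval onto $(2,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Theorem~\ref{thm:main} applies by Lemma~\ref{lem:depth}, and $N=r+5$ by Lemma~\ref{lem:fixedN}. Algebraicity is Proposition~\ref{prop:alg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattices}]
The lattice property is Proposition~\ref{prop:order}. Theorem~\ref{thm:main} applies with $T(t)=\sum_{n<K}\tau_nt^n$. As $K$ grows, $X(t)$ decreases strictly to $0$ for each $t\in(0,27/256)$. So $t_c$ increases to $27/256$, and $N$ increases to infinity.

We now use the following result~\cite[Thm.~3]{BRS}: if an integer sequence is equivalent to $C\mu^nn^{-\alpha}$ with $C>0$ and $\alpha$ irrational, then its generating function is not D-finite. It remains to prove that $N$ is irrational for $K\ge2$. Note that $N>5$ in this case.

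Assume that $N=M/j$, in lowest terms. Equation~\eqref{state} has rational coefficients. So it is satisfied by all the conjugates $4\cos^2(\pi j'/M)$ of $B$, where $j'$ is coprime to $M$. Those with $0<j'<M/3$ are distinct and lie in $(1,4)$, where the root is unique. Hence $j=1$, and the least prime $p$ that does not divide $M$ satisfies $M\le3p$. If $p\ge7$ and $p'$ is the previous prime, then $M\ge6p'>3p$ by Bertrand's postulate. So $p\le5$, and $M>5$ forces $M\in\{6,8,12\}$. In each case we evaluate~\eqref{state} at one conjugate of $B$ (values are rounded):
\[
\begin{array}{c|c|c|c|l}
M&\text{conjugate}&t_*&T_*&\sum_{n<K}\tau_nt_*^n\ \text{ for } K=1,2,\dots\\ \hline
6&3&8/81&9/8&1,\ 1.099,\ 1.128,\ \dots\\
8&2-\sqrt2&-0.604&6.83&1,\ 0.40,\ 1.49,\ -1.37,\ 7.65,\ \dots\\
12&2-\sqrt3&-76.1&0.317&1,\ -75.1,\ \dots
\end{array}
\]
In the first row, the partial sums increase. In the other two, the terms alternate in sign and increase in modulus from $n=1$ on, because $\tau_{n+1}\ge3\tau_n$ for $n\ge1$. So the sums of odd rank $K$ increase, and those of even rank decrease. In no case does a partial sum equal $T_*$, a contradiction.
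\end{proof}

\section{Final comments}

Our results concern enumeration only. The exponent of Theorem~\ref{thm:main} is that of planar excursions in a wedge of angle $\theta=\pi(N-3)/N$~\cite{DW}, and $\theta$ takes every value in $(0,\pi)$. This suggests that $(P,Q-P)$ converges after rescaling to a Brownian excursion in such a wedge. It also suggests that the associated triangulations belong to the class of Liouville quantum gravity with parameter $\gamma^2=4\theta/\pi$. Uniform Schnyder woods, for which $\gamma=1$, are treated in~\cite{LSW}. We have not proved these limits.

Several other questions remain. We do not claim that the relations of Theorem~\ref{thm:alg} are transitive for $r\ge1$. Is there, for each $r$, a hereditary class with the generating function of Lemma~\ref{lem:depth}? It would give posets with the same interval numbers. What is the nature of $G(t)$ when $r$ is not a multiple of $3$? Finally, intervals of the Kreweras lattice correspond to Schnyder woods with no directed triangle in either direction~\cite{BB}. Can one also weight counterclockwise triangles, and so include this lattice in the model?

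\appendix
\section{Proof of Lemma~\ref{lem:est}}\label{app}

All estimates below are uniform in the regime~\eqref{regime}. Since $N-N_c=o(1/L_0)$, replacing $N$ and $k$ by $N_c$ and $k_c$ in an exponential $e^{O(L_0)}$ changes it by a bounded factor.

The integral defining $\phi$ converges for $N$ in a complex neighbourhood of $N_c$. It gives $\phi(w)=1+O(e^{-c\Im w})$ for some $c>0$, when $|\Re w|\le k_c/2+1/4$ and $\Im w\ge1$. The second identity of~\eqref{phi}, applied $O(\Im w)$ times, extends this estimate to $|\Re w|=O(\Im w)$, with a smaller $c$. It also shows that $\phi$ is bounded away from $0$ there.

Hence the product~\eqref{Phi} converges, and tends locally uniformly to $\Phi_\infty$. The zeros and poles of $\Phi$ stay outside the strip $[-k,k]+\ii L\mathbb R$. The construction of Proposition~\ref{prop:bvp} thus applies with the line $\ii L\mathbb R$ in place of the imaginary axis, and it is holomorphic in the parameters.

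Let $w=k/2+\ii sL$ and $u=\ii s'L$, with $s,s'\in[-1/2,1/2]$. The product formulas, together with $1/N+3/(Nk)=1/k$, give
\begin{gather*}
|H(w)|=O\big(e^{2\pi|\Im w|/k_c}\big),\qquad |H(u)|^{-1}=O\big(e^{-2\pi|\Im u|/k_c}\big),\\
|\ang{2u}|=O\big(e^{2\pi|\Im u|/k_c}\big),\qquad |\ang{w\pm u}|^{-1}=O\big(e^{-\pi|\Im(w\pm u)|/k_c}\big).
\end{gather*}
Therefore the kernel
\[
\frac{H(w)\,\ang{2u}}{H(u)\,\ang{w+u}\ang{w-u}}
\]
is bounded. It is odd in $u$, so that in~\eqref{int} we may replace $y(u)$ by
\[
\tfrac12\big(y(u)-y(-u)\big)=O\big(e^{-2\pi|\Im u|/N_c}\big).
\]
It follows that $A=y-H\cI$ is bounded on the line $k/2+\ii L\mathbb R$. By parity, periodicity and the maximum principle, it is bounded on $[-k/2,k/2]+\ii L\mathbb R$.

By dominated convergence, $\cI$ converges locally uniformly for $0<\Re w<k_c$, to the integral over $\ii\mathbb R$ with $\nu=0$. By Vitali's theorem and~\eqref{diff}, $A$ converges locally uniformly on the plane, away from the poles produced by $\rho$ and $\sigma$. As in Proposition~\ref{prop:bvp}, these lie outside the strip $|\Re w|<k_c+3/2$. Parity and the equations of shift $k$ pass to the limit.

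For real parameters, the uniqueness in Proposition~\ref{prop:bvp} gives $\overline{A(\bar w)}=A(w)$, so $A_\infty$ is real on the real axis. For $N=N_c$ we have $\overline{\phi(\bar w)}=\phi(-w)$. By~\eqref{phi}, $\Phi_\infty$ and $H_\infty$ are thus real on the real axis too. \qed

\end{document}
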